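\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{P}^1}
\newcommand{\p}{\mathbb{P}^n}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{Generic failure of homological stability for spaces of rational $J$-holomorphic curves in $\p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Segal, the space of based holomorphic maps $\s\to\p$ of degree $k$ approximates the double loop space of $\p$ in a range of dimensions that grows with $k$. Eliashberg asked whether this remains true for other almost complex structures $J$ compatible with the standard symplectic form. We show that for $n\geq 3$ the answer is no for a set of $J$ which is open and dense in the $C^\alpha$ topology for every $\alpha<1$. For these $J$, the space of degree $k$ maps has exponentially many components that contain no multiple covers. For a generic such $J$, every Betti number grows at least exponentially in $k$. The restriction $\alpha<1$ is sharp: we also prove that Segal's theorem holds in its full range on a $C^1$ neighborhood of the standard structure. The negative result extends to all uniruled symplectic manifolds of dimension at least six. Its proof confines arbitrarily long chains of spheres to a neighborhood of a fixed singular curve.
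\end{abstract}

\section{Introduction}

On a symplectic manifold there is no preferred compatible almost complex structure. One would therefore like to know which theorems on the topology of holomorphic mapping spaces survive when the complex structure is replaced by an arbitrary, or at least a generic, almost complex structure. We begin with notation.

\begin{definition}
Let $(M,\omega)$ be a closed symplectic manifold with base point $m_0$, and let $\J(M)$ be the set of smooth almost complex structures compatible with $\omega$. For $J\in\J(M)$ and $A\in H_2(M)$, write $Hol_A(J)$ for the space of $J$-holomorphic maps $u:\s\to M$ of class $A$. Write $Hol^*_A(J)$ for the subspace where $u(\infty)=m_0$, and $\Omega^2_AM$ for the corresponding space of based continuous maps.
\end{definition}

The $C^0$ and $C^\infty$ topologies agree on $Hol_A(J)$. On $\p$ we use the Fubini--Study form, we identify homology classes with degrees, and $J_0$ is the standard complex structure. Segal proved the following in [Se].

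\begin{theorem}\label{segal}
The inclusion $Hol^*_k(J_0)\to\Omega^2_k\p$ is bijective on $\pi_i$ for $i<(2n-1)k$ and onto for $i=(2n-1)k$.
\end{theorem}

Eliashberg asked whether $J_0$ can be replaced here by other elements of $\J(\p)$. The question is recorded by Miller in [Mi1]. For $n=2$ and every $J$, Miller proved that the inclusion is onto in homology through dimension $3k-3$, and in [Mi2] he treated domains of higher genus. These arguments use automatic transversality, which is special to real dimension four.

Cohen, Jones and Segal [CJS] posed a related problem for general symplectic manifolds, in which one first passes to a limit under gluing. Beraldo [B] recently proved a version of that stabilized statement for rationally connected varieties. In finite degree it was known that multiple covers can obstruct a Segal theorem. For example, the covers of a line through a general point of a cubic threefold form an extra component [B, Example 1.1.5]. One might hope that such problems disappear for generic $J$, once multiple covers are discarded. Our main theorem shows that they do not, even for projective space.

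\begin{theorem}\label{main}
Let $n\geq3$ and $b\geq 2$ be integers. There is a subset $W\subset\J(\p)$, open in the $C^0$ topology and dense in the $C^\alpha$ topology for every $0\leq\alpha<1$, with the following properties.
\begin{enumerate}
\item For every $J\in W$ and every $k\geq1$, each of $Hol_k^*(J)$ and $Hol_k(J)$ has at least $b^k$ connected components that contain no multiple covers.
\item For every $J$ in a $C^\infty$ open and $C^\infty$ dense subset of $W$, and all $k\geq1$ and $i\geq0$,
$$\dim H_i(Hol^*_k(J);\Q)\ \geq\ b^k\binom{k-1}{i}.$$
\end{enumerate}
\end{theorem}

By comparison, $\Omega^2_k\p$ has the rational homology of $S^{2n-1}$. Thus homological stability fails in every homological dimension. Transversality does not help. The set $W$ is open, so it meets every $C^\infty$ residual set, and for a regular $J\in W$ the components in (1) are smooth manifolds of the expected dimension.

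The next theorem is a positive answer to Eliashberg's question near $J_0$. It shows that the range $\alpha<1$ cannot be improved.

\begin{theorem}\label{positive}
For every $n\geq1$ there is a $C^1$ neighborhood of $J_0$ in $\J(\p)$, independent of $k$, on which $Hol_k^*(J)$ is diffeomorphic to $Hol^*_k(J_0)$ for all $k$. For $J$ in this neighborhood, Theorem \ref{segal} holds with $J$ in place of $J_0$.
\end{theorem}

The construction behind Theorem \ref{main} takes place near a single sphere, so it applies to other targets. Call $M$ \emph{uniruled} if, for every $J\in\J(M)$, every point lies on a nonconstant $J$-holomorphic sphere. This holds whenever some genus zero Gromov--Witten invariant in a nonzero class with a point constraint is nonzero.

\begin{theorem}\label{general}
Let $\dim M\geq6$ and $b\geq2$. Suppose that $J\in\J(M)$ admits an embedded holomorphic sphere through $m_0$ of class $A$, with $c_1(A)>0$. Then there is a $C^0$ open subset of $\J(M)$ on which $Hol^*_{kA}$ and $Hol_{kA}$ have at least $b^k$ components for all large $k$, and whose $C^\alpha$ closure contains $J$ for every $\alpha<1$. If $M$ is uniruled, a $C^\infty$ dense set of $J$ satisfies the hypothesis for some $A$.
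\end{theorem}

The idea is as follows. Near the given sphere we build a singular curve $C$ with rational components and many loops. Walks on $C$ give exponentially many chains of spheres. We modify the almost complex structure so that an exact $2$-form is positive on complex lines near $C$, except at points of $C$. This is modeled on the way Lee and Parker [LP] use a holomorphic $2$-form to localize curves in a K\"ahler surface. (A different confinement mechanism, using positivity of intersections, appears in [Sa].)

The difficulty is to keep the confinement under a perturbation of $J$ whose size does not depend on the degree, since the error in Stokes' theorem grows with the area of the curve. We overcome this with a weight that varies slowly along the chain, in the spirit of the cutoff argument in [G2]. The estimate works because area grows only linearly along a chain.

Section 2 proves Theorem \ref{positive} and, apart from its definitions, is not needed afterwards. Section 3 constructs the local model and proves the confinement estimate. Section 4 smooths chains of spheres, with constants independent of their length. Section 5 places the model in $M$ and deduces Theorems \ref{main} and \ref{general}. The letter $c$ denotes a positive constant that may change from line to line.

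\section{Free spheres and convex almost complex structures}

Our reference for the basic theory is [MS]. Let $j$ be the complex structure of $\s$. For a $J$-holomorphic sphere $u$ and any torsion free connection $\nabla$, the linearized Cauchy--Riemann operator is
$$D_u\xi=\tfrac12\big(\nabla\xi+J\,\nabla\xi\circ j+(\nabla_\xi J)\,du\circ j\big).$$
We regard it as a Fredholm operator from $W^{1,4}$ sections of $u^*TM$ to $(0,1)$-forms of class $L^4$.

\begin{definition}
The sphere $u$ is free if $D_u$ is onto when restricted to sections vanishing at $\infty$. It is very free if $D_u$ is onto when restricted to sections vanishing at both $0$ and $\infty$. The structure $J$ is convex if every $J$-holomorphic sphere is free.
\end{definition}

Constant maps are always free.

\begin{lemma}\label{bochner}
Every $J$ sufficiently $C^1$ close to $J_0$ on $\p$ is convex.
\end{lemma}

\begin{proof}
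Let $\epsilon=\|J-J_0\|_{C^1}$ and let $u$ be a $J$-holomorphic sphere. Give $E=u^*(T\p,J_0)$ the pulled back Fubini--Study connection $\nabla$. The map $\frac12(1-J_0J)$ is a complex linear isomorphism $(T\p,J)\to(T\p,J_0)$. It conjugates $D_u$ to $\nabla^{0,1}+a$, where $a$ has order zero and $|a|\leq c\epsilon|du|$.

In a local coordinate, $u_y=J_0u_x+O(\epsilon|u_x|)$. Since $\p$ has positive bisectional curvature, the curvature of $E$ is at least $c_0|du|^2$ for small $\epsilon$. The constants $c$ and $c_0$ do not depend on $u$.

Let $\sigma$ be a holomorphic section of $\mathcal O(1)$ whose only zero is $\infty$. On $E\otimes\mathcal O(-1)$, consider $D'\xi=\nabla^{0,1}\xi+\sigma^{-1}a(\sigma\xi)$. Its term of order zero has the same pointwise norm as $a$. By elliptic regularity, an element $\eta$ of its cokernel is a $W^{1,4}$ section of $E^*\otimes\mathcal O(-1)$ with $|\nabla^{0,1}\eta|\leq c\epsilon|du||\eta|$. The Bochner formula for the round metric gives
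$$\int|\nabla^{0,1}\eta|^2\ \geq\ c_0'\int(1+|du|^2)|\eta|^2,$$
with $c_0'>0$ independent of $u$. So $\eta=0$ if $\epsilon$ is small, and $D'$ is onto. The image under $D_u$ of the sections vanishing at $\infty$ is closed and contains the dense subspace $\sigma L^4$. Hence $u$ is free.
\end{proof}

For the rest of this section, fix a smooth path $J_t$, $0\leq t\leq1$, of convex structures in $\J(M)$, and fix a class $A$. We will move holomorphic spheres along this path with bounded $C^0$ speed, which prevents bubbling. The speed bound is dual to an $L^1$ estimate.

Over $\C\subset\s$, identify $(0,1)$-forms with sections by evaluating on $\partial_x$. For a section $h$ of the complex dual of $u^*TM$, define $D_u^*h$ by
\begin{equation}\label{adjoint}
\re h(D_u\xi)+\re (D_u^*h)(\xi)=\re\partial_{\bar z}\big(h(\xi)\big).
\end{equation}
Let $\mathcal T_u$ be the space of smooth $h$ on $\C$ for which $zh$ extends smoothly over $\infty$. Norms and integrals on $\C$ use the Euclidean metric.

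\begin{lemma}\label{L1}
There is a constant $c$ such that $\int_\C|h||du|\leq c\int_\C|D_u^*h|$ for all $t$, all $u\in Hol_A^*(J_t)$ and all $h\in\mathcal T_u$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $t_\nu\to t$, $u_\nu$ and $h_\nu$ such that the measures $m_\nu=|h_\nu||du_\nu|\,dx\,dy$ have mass one and $\int|D^*_{u_\nu}h_\nu|\to0$.

Embed the complex duals of the bundles $(TM,J_t)$ in $M\times\C^N$, smoothly in $t$. Viewing $h_\nu$ as a $\C^N$-valued function, we have
\begin{equation}\label{system}
\mu_\nu:=\partial_{\bar z}h_\nu=\Gamma_\nu h_\nu+D_{u_\nu}^*h_\nu.
\end{equation}
Here the real linear map $\Gamma_\nu(z)$ depends smoothly on $(t_\nu,u_\nu(z))$ and linearly on $du_\nu(z)$. Thus $\mu_\nu$ is bounded in $L^1$. Since $h_\nu$ vanishes at infinity, it is the Cauchy transform $\mu_\nu*\frac1{\pi z}$. For any measurable set $S$, it follows that
\begin{equation}\label{cauchy}
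m_\nu(S)\leq c\,\sup_{z'\in\C}\int_S\frac{|du_\nu(z)|}{|z-z'|}\,dx\,dy.
\end{equation}

We use Gromov compactness with the marked point $\infty$ [MS, Chapter 5]. After passing to a subsequence, it provides a finite rooted tree and the following data for each vertex $\beta$: a $J_t$-holomorphic sphere $u^\beta$, affine maps $\phi^\beta_\nu(z)=r_\nu^\beta z+b_\nu^\beta$, and a finite set $Z_\beta\subset\C$ with one point for each child of $\beta$. The maps $u_\nu\circ\phi^\beta_\nu$ converge smoothly to $u^\beta$ on compact subsets of $\C-Z_\beta$. For a child $\beta'$, the maps $(\phi_\nu^\beta)^{-1}\phi^{\beta'}_\nu$ converge on $\C$ to the corresponding point of $Z_\beta$. No energy is lost in the limit.

Let $N_\nu(R)$ be the union of the necks
$$R|r_\nu^{\beta'}|\leq|z-b_\nu^{\beta'}|\leq|r_\nu^\beta|/R,$$
one for each vertex $\beta'$ with parent $\beta$. For the root we include the same set with the upper bound omitted. The energy in $N_\nu(R)$ tends to zero as first $\nu\to\infty$ and then $R\to\infty$. For fixed $R$ and large $\nu$, the rest of $\C$ is covered by the images under the $\phi^\beta_\nu$ of fixed compact subsets of $\C-Z_\beta$.

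A holomorphic map with sufficiently small energy $E$ on an annulus $r_1\leq|z|\leq r_2$ satisfies
$$|z||du(z)|\leq c\sqrt E\,\big((r_1/|z|)^{1/2}+(|z|/r_2)^{1/2}\big)\qquad(4r_1\leq|z|\leq r_2/4).$$
This is the exponential decay of energy on long cylinders [MS, Lemma 4.7.3], combined with the mean value inequality. The integral of $|z-z'|^{-1}$ over a disk of radius $r$ is at most $2\pi r$. Summing over dyadic annuli in (\ref{cauchy}) therefore gives
\begin{equation}\label{necks}
\lim_{R\to\infty}\limsup_{\nu\to\infty}m_\nu(N_\nu(R))=0.
\end{equation}

The function $r_\nu^\beta\, h_\nu\circ\phi^\beta_\nu$ is the Cauchy transform of the measure $(\phi_\nu^\beta)^{-1}_*\mu_\nu$. Along a subsequence these measures converge weakly on $\C$ to a finite measure $\mu^\beta$. The functions then converge in $L^1_{loc}$ to its Cauchy transform $h^\beta$. For compact $S\subset\C-Z_\beta$, we have $m_\nu(\phi_\nu^\beta S)\to\int_S|h^\beta||du^\beta|$. In view of (\ref{necks}), we will have a contradiction once we show that every $h^\beta$ is zero.

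We argue by induction, starting from the leaves. Suppose $h^{\beta'}=0$ for all descendants $\beta'$ of $\beta$. By (\ref{necks}), no mass of $(\phi^\beta_\nu)^{-1}_*m_\nu$ concentrates at $Z_\beta$. By (\ref{system}), $\mu^\beta$ has no atoms on $Z_\beta$. The limiting equation $D^*_{u^\beta}h^\beta=0$, which holds off $Z_\beta$, thus holds on all of $\C$, and $h^\beta$ is smooth.

Let $f$ be a smooth $(0,1)$-form with compact support in $\C$. Convexity gives a smooth $\xi$ with $D_{u^\beta}\xi=f$ and $\xi=O(|z|^{-1})$ at infinity. Cut $\xi$ off on $R\leq|z|\leq2R$ and integrate (\ref{adjoint}). For large $R$ this gives
$$\Big|\int\re h^\beta(f)\Big|\leq \frac c{R^2}\int_{|z|\leq2R}|h^\beta|\leq\frac cR.$$
The last inequality holds because $h^\beta$ is the Cauchy transform of a finite measure. Since $f$ was arbitrary, $h^\beta=0$.
\end{proof}

\begin{corollary}\label{Linfty}
Let $u\in Hol_A^*(J_t)$, and let $f$ be a smooth $(0,1)$-form with $|f|\leq|du|$. There is a smooth $\xi$ with $D_u\xi=f$, $\xi(\infty)=0$ and $\sup|\xi|\leq c$, where $c$ is independent of $t$, $u$ and $f$.
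\end{corollary}

\begin{proof}
By Lemma \ref{L1}, the functional $D_u^*h\mapsto-\int\re h(f)$ is well defined and has norm at most $c$ for the $L^1$ norm. The Hahn--Banach theorem gives a section $\xi$ with $|\xi|\leq c$ and
$$\int\re h(f)+\int\re(D_u^*h)(\xi)=0\qquad\text{for all }h\in\mathcal T_u.$$
Testing with those $h$ for which $h\,dz$ is smooth on $\s$ shows that $D_u\xi=f$ weakly on $\s$. So $\xi$ is smooth. By (\ref{adjoint}) and Stokes' theorem, the left side of the display now equals $\pi\re\big((zh)(\infty)\,\xi(\infty)\big)$. Hence $\xi(\infty)=0$.
\end{proof}

\begin{theorem}\label{convex}
Let $J_t$ be a smooth path of convex structures in $\J(M)$ from $J$ to $J'$. For every $A$ there is a diffeomorphism $Hol^*_A(J)\to Hol_A^*(J')$ that commutes up to homotopy with the inclusions into $\Omega^2_AM$.
\end{theorem}

\begin{proof}
By convexity, $\mathfrak M=\{(t,u):u\in Hol_A^*(J_t)\}$ is a finite dimensional manifold with boundary, and $t$ is a submersion on it. The tangent vectors lying over $\partial_t$ are the solutions of
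$$D_u\xi=-\tfrac12\dot J_t\,du\circ j,\qquad\xi(\infty)=0.$$
Corollary \ref{Linfty} gives a constant $c$ such that a solution with $\sup|\xi|<c$ exists at every point of $\mathfrak M$. This inequality is an open and convex condition. A partition of unity therefore produces a smooth lift of $\partial_t$ satisfying it everywhere.

Along an integral curve, $t\mapsto u_t$ is Lipschitz for the uniform distance. So $u_t$ converges uniformly at each end of its interval of definition. Uniform convergence rules out bubbling, so the convergence is smooth and the limit lies in $\mathfrak M$. Thus every integral curve is defined for all $t\in[0,1]$. The flow gives both the diffeomorphism and the homotopy.
\end{proof}

Every $J\in\J(\p)$ that is $C^1$ close to $J_0$ has the form $J_0e^S$, where $S$ is $C^1$ small, symmetric, and anticommutes with $J_0$. Lemma \ref{bochner} and Theorem \ref{convex} apply to the path $J_0e^{tS}$. Together with Theorem \ref{segal}, this proves Theorem \ref{positive}.

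\section{Confinement near a singular curve}

Fix integers $n\geq3$, $d\geq1$ and $m\geq1$, and put $q=\lceil(n+1)/d\rceil$. Let $\pi:X\to\s$ be the total space of
$$\mathcal O(d)\oplus\mathcal O^{\,n-3}\oplus T^*\s.$$
It has complex dimension $n$, and $c_1(TX)$ equals $d$ on the zero section. We write $z$ for the base coordinate, $(y,w,p)$ for the three fiber components, and $I$ for the complex structure. Let $x_0$ and $x_\infty$ be the points of the zero section over $0$ and $\infty$. Fix Hermitian metrics on all bundles over $\s$ that appear.

\begin{definition}
An almost complex structure on $X$ is fibered if it has the form $I+B\circ d\pi$, where $B$ is an antilinear bundle map from $\pi^*T\s$ to the vertical tangent bundle.
\end{definition}

Every such $B$ defines an almost complex structure. The fibered structures are exactly those that make $\pi$ holomorphic and agree with $I$ on the fibers.

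We use an alphabet of letters $a=1,\dots,4m$. Each letter is declared \emph{forward} or \emph{backward} and is given a weight $q_a\in\{q,q+1\}$, with $m$ letters of each of the four kinds. For a forward letter, define $v_a:\s\to X$ by
$$z=\zeta^{q_a},\qquad y=a(\zeta+\zeta^{dq_a-1}),\qquad w=0,\qquad p=0.$$
Here $y$ is a section of $\mathcal O(dq_a)$ with simple zeros at $0$ and $\infty$. Hence $v_a$ is an immersion, $v_a(\infty)=x_\infty$, and $v_a(0)=x_0$. For a backward letter, we precompose this formula with $\zeta\mapsto1/\zeta$.

An immersed sphere is not a multiple cover, so $v_a$ is birational onto its image $C_a$. The curves $C_a$ are distinct, since they differ either in their degree over the base or in the maximum of $|y|$. Let $C=\bigcup_a C_a$.

\begin{definition}
A word of length $\ell\geq1$ is a sequence $\vec a=(a_1,\dots,a_\ell)$ in which $a_j$ is forward for odd $j$ and backward for even $j$. Its degree is $\sum_j q_{a_j}$.
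\end{definition}

For a word, $v_{a_1}(\infty)=x_\infty$ and $v_{a_j}(0)=v_{a_{j+1}}(\infty)$. So a word describes a chain of spheres in $C$.

Let $y_a$ be the $y$-component of $v_a$, and set
$$f(z,y)=\prod_a\ \prod_{\pi v_a(\zeta)=z}(y-y_a(\zeta)),$$
where preimages are counted with multiplicity. This is a holomorphic section of $\pi^*\mathcal O(d\sum_a q_a)$, monic in $y$. Put
$$G=(f,w,p),\qquad F=(G,\ y\otimes G),\qquad\rho=|F|^2.$$
Then $F$ is a holomorphic section of a bundle pulled back from $\s$. The function $\rho$ is proper and its zero set is $C$. Let $K=\{\rho\leq1\}$.

\begin{definition}
Let $J_1$ be the fibered structure given by $B(e)=(0,0,-\rho\,\langle\,\cdot\,,e\rangle)$ for $e\in T\s$. Hermitian products are linear in the first variable.
\end{definition}

Since $J_1=I$ along $C$, each $v_a$ is $J_1$-holomorphic.

\begin{lemma}\label{forms}
There is a $1$-form $\lambda$ on $X$ such that the quadratic form $Q(v)=d\lambda(v,J_1v)$ is positive definite on $K-C$ and satisfies $|\lambda(v)|^2\leq cQ(v)$ on $K$. There is also a closed $2$-form $\omega_X$ on $X$ that tames $J_1$ on $K$.
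\end{lemma}

\begin{proof}
Let $\vartheta=p\,dz$ be the pullback of the holomorphic Liouville form of $T^*\s$. The form $d\vartheta=dp\wedge dz$ vanishes on $I$-complex lines. By the choice of $B$,
\begin{equation}\label{liouville}
d\vartheta(v,J_1v)=\rho\,|d\pi(v)|^2.
\end{equation}

Next let $H$ be an $I$-holomorphic section of a Hermitian holomorphic bundle pulled back from $\s$. Let $\nabla$ be the pulled back Chern connection, with curvature $R$, and put $\Lambda_H=\frac12\im\langle\nabla H,H\rangle$. Then
$$d\Lambda_H(v,v')=\im\langle\nabla_{v'}H,\nabla_vH\rangle+\tfrac12\im\langle R(v,v')H,H\rangle.$$
On $K$ we have $\nabla_{J_1v}H=i\nabla_vH+O(\rho|d\pi(v)|)$, and $R$ is pulled back from the base. Therefore
\begin{equation}\label{levi}
d\Lambda_H(v,J_1v)\geq\tfrac12|\nabla_vH|^2-c\,(|H|^2+\rho^2)\,|d\pi(v)|^2.
\end{equation}

Take $\lambda=\Lambda_F+\kappa\re\vartheta$ with $\kappa$ large. By (\ref{liouville}) and (\ref{levi}),
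$$Q(v)\geq\tfrac12|\nabla_vF|^2+\rho\,|d\pi(v)|^2\qquad\text{on }K.$$
Since $|p|^2\leq\rho\leq1$, this gives $|\lambda(v)|^2\leq cQ(v)$.

Suppose $Q(v)=0$ at a point of $K-C$. Then $v$ is vertical, and the derivatives of $G$ and $y\otimes G$ along $v$ vanish. Since $G\neq0$, we get $dy(v)=0$. The components $w$ and $p$ of $G$ give $dw(v)=dp(v)=0$. So $v=0$.

Finally, take $H=(y,w,p)$ in (\ref{levi}). Now $\nabla H$ is the vertical projection. We may take $\omega_X$ to be $d\Lambda_H$ plus a large multiple of the pullback of an area form on $\s$.
\end{proof}

We now define a homotopy invariant of spheres near $C$ that recovers a word from its chain. Choose an annulus $\mathcal A=\{r_1\leq|z|\leq r_2\}$, with $0<r_1<r_2<\infty$, over which the curves $C_a$ are pairwise disjoint. Choose a smooth monotone function $g:\s\to[0,1]$ of $|z|$ that equals $0$ near $\{|z|\geq r_2\}$, equals $1$ near $\{|z|\leq r_1\}$, and equals $\frac12$ on an open annulus $\mathcal A'$. Let $\tau$ be a $2$-form of integral one supported in $\mathcal A'$.

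Fix $0<r<\frac12$ so small that $\{\rho\leq2r\}\cap\pi^{-1}(\mathcal A)$ is a disjoint union of compact sets $U_a\supset C_a\cap\pi^{-1}(\mathcal A)$. Define
$$s:\{\rho\leq2r\}\to\R/2\Z$$
by $s=-g\circ\pi$ on the sets $U_a$ with $a$ backward, and $s=g\circ\pi$ everywhere else. This is smooth, because $g\equiv-g$ modulo $2$ near $\partial\mathcal A$.

Let $U=\{\rho\leq r\}$. Let $\widehat U\to U$ be the infinite cyclic cover defined by $s$, and let $\hat s:\widehat U\to\R$ be the lift of $s$. Let $\widehat U_{a,j}$ be the set of points over $U_a$ with $j-1<\hat s<j$. A smooth map $u:\s\to U$ has a lift $\hat u:\s\to\widehat U$, and we put
$$n_{a,j}(\hat u)=\int_{\hat u^{-1}(\widehat U_{a,j})}u^*\pi^*\tau.$$
This is the degree of the proper map $\pi\circ u:\hat u^{-1}(\widehat U_{a,j})\to\{0<g<1\}$. It is thus an integer and a homotopy invariant of $\hat u$.

\begin{definition}
The map $u:\s\to U$ has type $\vec a=(a_1,\dots,a_\ell)$ if, for some lift, $n_{a_j,j}(\hat u)=q_{a_j}$ for $1\leq j\leq\ell$ and all other $n_{a,j}(\hat u)$ are zero.
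\end{definition}

Changing the lift shifts the index $j$, so a map has at most one type. The homology class of a map of type $\vec a$ is the degree of $\vec a$ times the class of the zero section. Along the $j$th sphere of the chain described by $\vec a$, the function $\hat s$ runs from $j-1$ to $j$. So a map that traverses this chain has type $\vec a$.

The following is the main estimate. The point is that $\epsilon_1$ does not depend on the word.

\begin{theorem}\label{trap}
There is an $\epsilon_1>0$ with the following property. Let $J$ be a smooth almost complex structure near $K$ with $\|J-J_1\|_{C^0(K)}\leq\epsilon_1$. If $u:\s\to U$ is $J$-holomorphic and has type $\vec a$ for some word $\vec a$, then $\rho\circ u<r$ everywhere.
\end{theorem}

\begin{proof}
Suppose $\|J-J_1\|_{C^0(K)}\leq\epsilon$, with $\epsilon$ small enough that $\omega_X$ tames all such $J$ uniformly. All constants below are independent of $\epsilon$, $J$, $u$ and $\vec a$.

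Let $u_1$ and $u_2=Ju_1$ be the partial derivatives of $u$ in a holomorphic coordinate $x_1+ix_2$. Define two measures on $\s$ by
$$d\mu=u^*\omega_X,\qquad d\nu=\tfrac12\big(Q(u_1)+Q(u_2)\big)\,dx_1dx_2.$$
The first is uniformly comparable to the area measure of $u$. Since $d\lambda(u_1,u_2)=d\lambda(u_i,Ju_i)$ for $i=1,2$, the second satisfies
\begin{equation}\label{error}
|u^*d\lambda-d\nu|\leq c\epsilon\,d\mu.
\end{equation}
For $t_0\in\R$ and $N\geq1$, let
$$\psi(t)=\frac1{\cosh((t-t_0)/N)},\qquad\beta=\psi\circ\hat s\circ\hat u.$$
Then $|d\beta|\leq cN^{-1}\beta|du|$.

\medskip\noindent\emph{Step 1: the weighted area.} Since $X$ retracts to $\s$, we can write $\omega_X=\kappa'\pi^*\tau+d\theta$ for a constant $\kappa'$ and a $1$-form $\theta$. On the part of $\widehat U_{a,j}$ where $\pi^*\tau\neq0$, we have $\hat s=j-\frac12$. Stokes' theorem and the definition of type give
$$\int\beta\,d\mu=\kappa'\sum_{j=1}^\ell q_{a_j}\psi(j-\tfrac12)-\int d\beta\wedge u^*\theta\ \leq\ cN+\frac cN\int\beta\,d\mu.$$
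Hence, for $N$ larger than a fixed constant,
\begin{equation}\label{area}
\int\beta\,d\mu\leq cN.
\end{equation}

\noindent\emph{Step 2: the weighted integral of $Q$.} We use (\ref{error}), Stokes' theorem, the bound $|\lambda|^2\leq cQ$, and the Cauchy--Schwarz inequality:
\begin{align*}
\int\beta\,d\nu&\leq c\epsilon\int\beta\,d\mu+\Big|\int d\beta\wedge u^*\lambda\Big|\\
&\leq c\epsilon\int\beta\,d\mu+\frac cN\Big(\int\beta\,d\mu\Big)^{1/2}\Big(\int\beta\,d\nu\Big)^{1/2}.
\end{align*}
By (\ref{area}), this implies $\int\beta\,d\nu\leq c(\epsilon N+N^{-1})$. Choose $N=\epsilon^{-1/2}$. For every $t_0$ we obtain
\begin{equation}\label{small}
\int\beta\,d\nu\leq c\sqrt\epsilon.
\end{equation}

\noindent\emph{Step 3: the curve stays away from $\{\rho=r\}$.} Fix a small $r_0>0$ such that every ball of radius $r_0$ centered on $\{\rho=r\}$ is convex and lies in $\{r/2<\rho<2r\}$, and such that a lift of $s$ varies by at most one on it.

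Suppose $\rho(u(\zeta_0))=r$, and take $t_0=\hat s(\hat u(\zeta_0))$. For $t\leq r_0$, let $\Sigma_t$ be the component containing $\zeta_0$ of the preimage of the ball of radius $t$ about $u(\zeta_0)$. Let $\mathsf A(t)$ be the area of $u|_{\Sigma_t}$, and let $\mathsf L(t)$ be the length of its boundary.

A primitive of $\omega_X$ on the ball has integral at most $cL^2$ around any loop of length $L$. So taming and the coarea formula give $\mathsf A\leq c\mathsf L^2\leq c(\mathsf A')^2$ for almost every $t$. Also $\mathsf A(t)>0$ for $t>0$, because $u$ is not constant. It follows that $\mathsf A(r_0)\geq r_0^2/c$. This is the usual proof of monotonicity, and it uses no derivatives of $J$.

On $\Sigma_{r_0}$ we have $\beta\geq\frac12$, and $Q$ is uniformly positive definite on $\{r/2\leq\rho\leq2r\}$. Thus $\int\beta\,d\nu$ is bounded below by a fixed positive constant. This contradicts (\ref{small}) when $\epsilon$ is small.
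\end{proof}

Theorem \ref{trap} leaves room to perturb $J_1$. We use this room to make the spheres $v_a$ suitable for gluing.

\begin{lemma}\label{veryfree}
There are fibered structures $J_2$ arbitrarily $C^0$ close to $J_1$ for which every $v_a$ is holomorphic and very free.
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of the immersion $v_a$. The operator $D_{v_a}$ restricts to the standard $\bar\partial$ operator on $T\s$. That operator is onto on sections vanishing at $0$ and $\infty$, because $H^1(\s,\mathcal O)=0$. So it suffices to make the induced operator $D^N$ onto, where $D^N$ acts on sections of $N$ vanishing at these two points. Since $N$ has rank $n-1$ and degree $dq_a-2$, the index of $D^N$ is $2(dq_a-n-1)\geq0$.

If $D^N$ is not onto, there are therefore nonzero elements $\xi$ of its kernel and $\eta$ of its cokernel. By unique continuation, both are nonzero on a dense open set. Choose a small disk $\Delta\subset\C-\{0\}$ in this set such that $v_a(\Delta)$ is a graph over the base and meets no other branch of $C$. Over $\Delta$, identify $N$ with the vertical bundle. Choose a real linear map $h:N\to\Lambda^{0,1}\otimes N$ with compact support in $\Delta$ and $\int\langle\eta,h\xi\rangle\neq0$. For small $t\neq0$, the cokernel of $D^N+th$ has smaller dimension than that of $D^N$.

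Now add to $B$ a term that is supported near $v_a(\Delta)$ and vanishes on $C$. Its vertical derivative along $v_a(\Delta)$ can be prescribed freely. By the formula for $D_u$, we can choose it so that $D^N$ changes by exactly $th$. All the spheres remain holomorphic, and the operators of the other spheres do not change. Finitely many such steps prove the lemma.
\end{proof}

\section{Construction of a gluing map for chains}

We next show that every type is represented by a holomorphic sphere. The construction follows the standard scheme [MS, Chapter 10]: an approximate gluing map $\gamma^A$ is corrected to an exact solution. We give the proof because we need two additional features. The constants must be independent of the number of spheres, so we use the maximum of local norms. The almost complex structure is controlled only in $C^0$, so we use Schauder's fixed point theorem.

Let $J'$ be a smooth almost complex structure near $K$. For the moment, let $\{v_a\}$ be any finite family of very free $J'$-holomorphic spheres in the interior of $K$. Call $(a_1,\dots,a_\ell)$ \emph{composable} if $v_{a_j}(0)=v_{a_{j+1}}(\infty)$ for $j<\ell$. Use a Riemannian metric that is flat near the points $v_a(0)$ and $v_a(\infty)$.

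Write $\zeta=e^{-(t+i\theta)}$, so that $\s-\{0,\infty\}$ is the cylinder $\R\times S^1$. In these coordinates $|dv_a|\leq ce^{-|t|}$. For large $T$, a cutoff in the flat charts gives a map $v^T_a$ that equals $v_a$ for $|t|\leq T-1$, equals $v_a(\infty)$ for $t\leq-T$, and equals $v_a(0)$ for $t\geq T$.

Put $t_j=4jT$ and $Z_j=\{|t-t_j|\leq2T\}$ for $1\leq j\leq \ell$, except that $Z_1$ extends to $t=-\infty$ and $Z_\ell$ extends to $t=+\infty$.

\begin{definition}
For a composable sequence $\vec a$ and $\vec\phi\in(S^1)^\ell$, define $\gamma^A(\vec a,\vec\phi):\s\to X$ on $Z_j$ by
$$\gamma^A(\vec a,\vec\phi)(t,\theta)=v^T_{a_j}(t-t_j,\theta-\phi_j).$$
\end{definition}

\begin{theorem}\label{glue}
For every $\eta>0$ there are $T_0$ and $\epsilon>0$ with the following property. Let $T\geq T_0$, and let $J$ be smooth with $\|J-J'\|_{C^0(K)}\leq\epsilon$. For every composable sequence $\vec a$ and every $\vec\phi$, there is a $J$-holomorphic sphere $\gamma^F(\vec a,\vec\phi)$ within uniform distance $\eta$ of $\gamma^A(\vec a,\vec\phi)$, with the same values at $0$ and $\infty$. If $J=J'$, it can be chosen to depend continuously on $\vec\phi$.
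\end{theorem}

\begin{proof}
Write $u_0=\gamma^A(\vec a,\vec\phi)$. All constants will be independent of $T$, $\vec a$ and $\vec\phi$. For sections of $u_0^*TX$ over the cylinder, use the norms
$$\|f\|=\max_j\big\|e^{|t-t_j|/2}f\big\|_{L^4(Z_j)},\qquad\|\xi\|_1=\|\xi\|+\|\nabla\xi\|.$$
We have $\sup|\xi|\leq c\|\xi\|_1$ and $\|du_0\|\leq c$.

For small $\xi$, let $u=\exp_{u_0}\xi$. Let $\FF_J(\xi)$ be the parallel transport of $\partial_tu+J(u)\partial_\theta u$ back to $u_0$. This expression is linear in the pair $(du_0,\nabla\xi)$, with coefficients that are smooth functions of $(u_0,\xi)$. Write
$$\FF_{J'}(\xi)=\FF_{J'}(0)+D\xi+\mathcal N(\xi),$$
where $D$ is the linearization. For $\|\xi\|_1$ and $\|\xi'\|_1$ small, we have
\begin{equation}\label{est}
\begin{gathered}
\|\FF_{J'}(0)\|\leq ce^{-T/2},\qquad\|\FF_J(\xi)-\FF_{J'}(\xi)\|\leq c\epsilon,\\
\|\mathcal N(\xi)-\mathcal N(\xi')\|\leq c(\|\xi\|_1+\|\xi'\|_1)\|\xi-\xi'\|_1.
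\end{gathered}
\end{equation}
The first estimate holds because $\FF_{J'}(0)$ is $O(e^{-T})$ and is supported where $T-1\leq|t-t_j|\leq T$. The other two follow from the form of $\FF_J$ and the bounds on $\sup|\xi|$ and $\|du_0\|$.

\medskip\noindent\emph{Step 1: a bounded right inverse.} On a single cylinder with weight $e^{|t|/2}$, the weighted $L^4$ space is the space of $L^4$ forms of type $(0,1)$ on $\s$. By Hardy's inequality, the weighted $W^{1,4}$ space consists of the $W^{1,4}$ sections on $\s$ vanishing at $0$ and $\infty$. So the linearization at $v_a$ is onto between these spaces. The linearization at $v_a^T$ converges to it in operator norm as $T\to\infty$. It therefore has a right inverse $P_a$ whose norm is bounded independently of large $T$.

Given $f$, let $\xi_j$ be the result of applying $P_{a_j}$, translated by $(t_j,\phi_j)$, to $1_{Z_j}f$. Let $\chi_j(t)$ be a cutoff equal to $1$ for $|t-t_j|\leq3T-1$ and to $0$ for $|t-t_j|\geq3T$, except that we do not cut off on the infinite ends of $Z_1$ and $Z_\ell$. On the support of $\chi_j$, the map $u_0$ equals the translate of $v^T_{a_j}$. So $P'f=\sum_j\chi_j\xi_j$ is a section of $u_0^*TX$, and
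$$DP'f-f=\sum_j\chi_j'\,\xi_j.$$

Each $Z_j$ meets the supports of at most three cutoffs. On $Z_{j\pm1}$, the weight centered at $t_{j\pm1}$ is no larger than the weight centered at $t_j$. Hence $\|P'f\|_1\leq c\|f\|$. Where $\chi'_j\neq0$, the ratio of these two weights is at most $ce^{-T}$. Hence $\|DP'f-f\|\leq ce^{-T}\|f\|$. For large $T$, the operator $P=P'(DP')^{-1}$ is a right inverse of $D$ with norm at most $c$.

\medskip\noindent\emph{Step 2: the fixed point.} Let $\Phi(f)=f-\FF_J(Pf)$. On a small ball $\|f\|\leq\sigma$, the estimates (\ref{est}) give
$$\|\Phi(f)\|\leq c(e^{-T/2}+\sigma^2+\epsilon).$$
Choose $\sigma$ small, then $T_0$ large and $\epsilon$ small, so that $\Phi$ preserves this ball and $\sup|Pf|\leq\eta$ on it.

For each $\vec a$, the space of sections $f$ is separable and reflexive. So the ball is compact and metrizable in the weak topology. If $f_\nu\to f$ weakly, then $Pf_\nu\to Pf$ locally uniformly and $\nabla Pf_\nu\to\nabla Pf$ weakly. Since $\FF_J$ is affine in $\nabla\xi$, the bounded sequence $\Phi(f_\nu)$ converges weakly to $\Phi(f)$. The Schauder--Tychonoff theorem now gives a fixed point $f$.

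The map $\exp_{u_0}(Pf)$ is of class $W^{1,4}$ on $\s$ and agrees with $u_0$ at $0$ and $\infty$. It solves the Cauchy--Riemann equation for $J$, so it is smooth.

If $J=J'$, the last estimate in (\ref{est}) makes $\Phi$ a contraction for small $\sigma$, uniformly in $\vec\phi$. Identify the bundles $u_0^*TX$ for nearby $\vec\phi$ by parallel transport. For each fixed $f$, the section $\Phi(f)$ then depends continuously on $\vec\phi$. Hence so does the unique fixed point.
\end{proof}

Return now to the spheres $v_a$ of Section 3. By Lemma \ref{veryfree}, fix $J_2$ with $\|J_2-J_1\|_{C^0(K)}<\epsilon_1/2$. Fix $\eta>0$ so small that the following two conditions hold.
\begin{itemize}
\item The $10\eta$-neighborhood of $C$ lies in $\{\rho<r\}$, and the injectivity radius there exceeds $10\eta$.
\item No map within $3\eta$ of some $v_a$ is a multiple cover.
\end{itemize}
The second condition can be arranged as follows. Take a small transverse disk of codimension two through an injective point of $v_a$. Every nearby map has intersection number one with this disk, whereas the intersection number of a multiple cover is divisible by its covering degree.

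For large $T$, each $v_a^T$ is within $\eta$ of $v_a$, and $\gamma^A(\vec a,\vec\phi)$ has type $\vec a$. Type is a homotopy invariant, so Theorems \ref{trap} and \ref{glue} give the following.

\begin{corollary}\label{model}
There is an $\epsilon_2>0$ such that every smooth $J$ with $\|J-J_2\|_{C^0(K)}<\epsilon_2$ has these properties.
\begin{enumerate}
\item Every $J$-holomorphic sphere in $U$ whose type is a word lies in $\{\rho<r\}$.
\item Every word is the type of a $J$-holomorphic sphere $u$ in $U$ with $u(\infty)=x_\infty$.
\item For each letter $a$, there is a $J$-holomorphic sphere $v_a'$ at distance less than $3\eta$ from $v_a$, with the same values at $0$ and $\infty$.
\end{enumerate}
\end{corollary}

\section{Components and homology of the mapping spaces}

Let $\dim M=2n\geq6$ and $J\in\J(M)$. Let $L$ be an embedded $J$-holomorphic sphere of class $A$, parametrized so that $\infty$ maps to $m_0$. Assume $d=c_1(A)>0$, and construct the model of Section 3 with these values of $n$ and $d$ and with $m=b^{2q}$.

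The normal bundle of $L$ has rank $n-1$ and degree $d-2$, so it is isomorphic to $X$ as a smooth complex vector bundle. Use the exponential map of the metric $\omega(\cdot,J\cdot)$ to identify a neighborhood of the zero section of $X$ with a neighborhood of $L$. Then $x_\infty=m_0$. Along the zero section, $J=I$ and the fibers are orthogonal to $L$. Let $S_\delta:X\to X$ be multiplication by $\delta$ in the fibers.

\begin{lemma}\label{implant}
For small $\delta>0$ there are structures $J^\delta\in\J(M)$ such that, as $\delta\to0$, we have $J^\delta\to J$ in $C^\alpha$ for every $\alpha<1$, and $S_\delta^*J^\delta\to J_2$ uniformly on $K$.
\end{lemma}

\begin{proof}
In a local holomorphic trivialization $(z,\xi)$ of $X$, write endomorphisms in blocks, with the base direction first. Then
\begin{equation}\label{blocks}
(S_\delta^*J)(z,\xi)=\begin{pmatrix}J_{11}&\delta J_{12}\\ \delta^{-1}J_{21}&J_{22}\end{pmatrix}(z,\delta\xi).
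\end{equation}
Since $J=I$ along the zero section, this converges on compact sets to a fibered structure $I+B_0\circ d\pi$. Write $J_2=I+B_2\circ d\pi$. Let $\chi$ be a compactly supported function equal to one on $K$, and put
$$B'=\chi\,(B_2-B_0),\qquad E=(S_\delta)_*(B'\circ d\pi).$$
The only nonzero block of $E$ is $E_{21}=\delta B'(z,\xi/\delta)$. Thus $E$ is supported within distance $O(\delta)$ of $L$, and it extends by zero to $M$. Its $C^0$ norm is $O(\delta)$ and its $C^1$ norm is $O(1)$.

To preserve compatibility with $\omega$ we symmetrize. Let $H=E+E^*$, where the adjoint is taken in the metric $\omega(\cdot,J\cdot)$. Define
$$Y=\tfrac12(H+JHJ),\qquad J^\delta=J\exp(-JY).$$
The endomorphism $JY$ is symmetric and anticommutes with $J$, so $J^\delta\in\J(M)$. The difference $J^\delta-J=Y+O(|Y|^2)$ is $O(\delta)$ in $C^0$ and $O(1)$ in $C^1$. By interpolation, it is $O(\delta^{1-\alpha})$ in $C^\alpha$.

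On the support of $E$, both $J$ and the metric differ by $O(\delta)$ from their block diagonal values on the zero section. So, up to errors of size $O(\delta^2)$, $E$ anticommutes with $J$ and $E^*$ has only a $(1,2)$ block. Therefore $(J^\delta-J)_{21}=E_{21}+O(\delta^2)$, and the other blocks of $J^\delta-J$ are $O(\delta)$. Rescaling as in (\ref{blocks}) gives $S^*_\delta J^\delta\to I+(B_0+B')\circ d\pi$. This equals $J_2$ on $K$.
\end{proof}

Define
$$\mathcal U_\delta=\{\tilde J\in\J(M):\|S_\delta^*\tilde J-J_2\|_{C^0(K)}<\epsilon_2\}.$$
This set is $C^0$ open, and it contains $J^\delta$ for small $\delta$. Fix such a $\delta$ and use $S_\delta$ to regard $K$ as a subset of $M$.

\begin{definition}
For $\tilde J\in\mathcal U_\delta$ and a word $\vec a$ of degree $k$, let $\HH_{\vec a}\subset Hol_{kA}(\tilde J)$ be the set of maps with image in $U$ and of type $\vec a$. Let $\HH^*_{\vec a}$ be the subset of based maps.
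\end{definition}

\begin{lemma}\label{components}
The sets $\HH_{\vec a}$ are pairwise disjoint, nonempty, open and closed in $Hol_{kA}(\tilde J)$. The same is true of the sets $\HH_{\vec a}^*$ in $Hol^*_{kA}(\tilde J)$. If some letter of $\vec a$ has weight one, then $\HH_{\vec a}$ contains no multiple covers.
\end{lemma}

\begin{proof}
They are disjoint because a map has at most one type. They are closed because $U$ is compact and type is locally constant. They are open and nonempty by parts (1) and (2) of Corollary \ref{model}. Finally, if $u$ is a cover of degree $e$, then $e$ divides every $n_{a,j}(\hat u)$.
\end{proof}

Higher homology comes from rotating the spheres of a chain relative to one another. Let $\mathcal U'_\delta\subset\mathcal U_\delta$ be the set of structures for which the spheres $v_a'$ in Corollary \ref{model}(3) can be chosen very free. This set is $C^\infty$ open by the implicit function theorem.

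It is also $C^\infty$ dense in $\mathcal U_\delta$. Indeed, the $v'_a$ are not multiple covers, by the choice of $\eta$. For generic $\tilde J$, every sphere that is not a multiple cover and has prescribed values at $0$ and $\infty$ is very free. This is transversality with pointwise constraints [MS, Section 3.4].

\begin{lemma}\label{betti}
If $\tilde J\in\mathcal U'_\delta$ and $\vec a$ has length $\ell$, then $\dim H_i(\HH_{\vec a}^*;\Q)\geq\binom{\ell-1}{i}$ for all $i$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{glue} to the spheres $v_a'$, with $J=J'=\tilde J$ and $T$ large. This gives a continuous family of $\tilde J$-holomorphic spheres parametrized by $(S^1)^\ell$. It lies within $5\eta$ of the family $\gamma^A(\vec a,\cdot)$ formed from the original spheres $v_a$. The two families are therefore homotopic through based maps into $\{\rho<r\}$. In particular we obtain a map
$$\gamma^F:(S^1)^\ell\to\HH^*_{\vec a}.$$

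We detect its homology with linking numbers. Let $\mathcal M$ be the space of all smooth based maps $\s\to\{\rho<r\}$ of type $\vec a$. The definition of type singles out a lift of each such map. For $z_j\in\mathcal A'$, let $Y_j$ be the part of $\widehat U_{a_j,j}$ lying over $z_j$. The sets $Y_j$ are compact and pairwise disjoint, and they miss all lifts of $x_\infty$.

Let $u_x$ be a smooth family in $\mathcal M$ parametrized by a closed oriented $1$-manifold $P$. For $j<\ell$ and generic $(z_j,z_{j+1})$, the set
$$\{(x,\zeta,\zeta')\in P\times\C\times\C:\ \hat u_x(\zeta)\in Y_j,\ \hat u_x(\zeta')\in Y_{j+1}\}$$
is a closed oriented $1$-manifold on which $\zeta\neq\zeta'$. The winding number of $\zeta-\zeta'$ on it depends only on the oriented bordism class of the family, and it is additive. It therefore defines a class $e_j\in H^1(\mathcal M;\Z)$.

For the family $\gamma^A(\vec a,\vec\phi)$, the preimage of $Y_j$ consists of $q_{a_j}$ points, each counted positively. They lie on a circle about the origin and rotate with $\phi_j$. The circle for $j+1$ lies inside the circle for $j$. Hence
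$$(\gamma^F)^*e_j=\pm\,q_{a_j}q_{a_{j+1}}\,[d\phi_j/2\pi],\qquad1\leq j<\ell.$$
The products of $i$ distinct classes $e_j$ are thus linearly independent on the torus. So they are linearly independent on $\HH^*_{\vec a}$.
\end{proof}

\begin{theorem}\label{count}
Let $k\geq q^2$ and $\ell=\lfloor k/q\rfloor$. For $\tilde J\in\mathcal U_\delta$, both $Hol_{kA}(\tilde J)$ and $Hol^*_{kA}(\tilde J)$ have at least $b^k$ components. For $\tilde J\in\mathcal U_\delta'$,
$$\dim H_i(Hol^*_{kA}(\tilde J);\Q)\geq b^k\binom{\ell-1}{i}.$$
\end{theorem}

\begin{proof}
Since $0\leq k-\ell q<q\leq\ell$, we can write $k$ as a sum of $\ell$ terms, each equal to $q$ or $q+1$. There are $m^\ell$ words with this sequence of weights. Also $m^\ell=b^{2q\ell}\geq b^k$. Now apply Lemmas \ref{components} and \ref{betti}.
\end{proof}

It remains to supply the embedded sphere $L$.

\begin{lemma}\label{dense}
Let $M$ be uniruled of dimension $2n\geq6$. A $C^\infty$ dense set of $J\in\J(M)$ admits an embedded holomorphic sphere through $m_0$ with positive first Chern number. For $M=\p$, the sphere can be taken to have degree one.
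\end{lemma}

\begin{proof}
For generic $J$, the spheres of class $A$ that are not multiple covers form a manifold of dimension $2n+2c_1(A)$, for every $A$. Those with a double point lie in the image of a manifold of dimension $2n-4$ less [MS, Section 3.4]. Those with a critical point lie in the image of a manifold of dimension $2n-2$ less, by transversality of the $1$-jet evaluation map [OZ]. So embeddings are dense in each of these manifolds.

Fix such a $J$. The images of these countably many manifolds under evaluation at $\infty$ cover $M$. By Sard's theorem, there are points arbitrarily near $m_0$ that are regular values of all the evaluation maps. Choose a sphere over such a point. Evaluation is invariant under the free action of the $4$-dimensional group of affine reparametrizations. So $2n+2c_1(A)-4\geq2n$, and $c_1(A)>0$.

Approximate this sphere by an embedded one. A $C^\infty$ small Hamiltonian diffeomorphism moves its value at $\infty$ to $m_0$, and we push $J$ forward by this diffeomorphism.

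For $\p$, Gromov proved that every compatible $J$ has a degree one sphere through every point [G]. Such spheres are not multiple covers, so the argument can be run in degree one alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take the union of the sets $\mathcal U_\delta$ over all small $\delta$. It is $C^0$ open, and its $C^\alpha$ closure contains $J$ by Lemma \ref{implant}. Theorem \ref{count} gives the number of components. The last assertion is Lemma \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a degree one sphere in $\p$ we have $d=n+1$ and $q=1$. So Theorem \ref{count} applies to every $k\geq1$, with $\ell=k$. The words used in its proof contain only letters of weight one. By Lemma \ref{components}, the resulting components contain no multiple covers.

Let $W$ be the union of the sets $\mathcal U_\delta$ over all $J$, all embedded degree one $J$-holomorphic spheres through $m_0$, and all small $\delta$. It is $C^0$ open. It is $C^\alpha$ dense for every $\alpha<1$ by Lemmas \ref{implant} and \ref{dense}. This proves (1). The union of the corresponding sets $\mathcal U'_\delta$ is $C^\infty$ open and dense in $W$, and (2) holds on it.
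\end{proof}

\paragraph{Remark} A finite intersection of open dense sets is open and dense. So Theorem \ref{main}(1) can be made to hold for any finite set of base points at once. We do not claim that a single $J$ works for every base point, although the statement for $Hol_k(J)$ involves no base point. The confinement estimate applies only to curves lying entirely in $U$. It therefore does not decide whether the extra components survive the gluing of spheres that leave $U$, as happens in the stabilizations of [CJS] and [B]. Nor does it decide whether some single component of $Hol^*_k(J)$ approximates the double loop space. Finally, the hypothesis $n\geq3$ is what allows the normal bundle to contain both the summand $\mathcal O(d)$, which carries $C$, and the summand $T^*\s$, which confines curves to it.

\paragraph{References}
\begin{description}
\item[{[B]}] Beraldo D.: Stability for holomorphic spheres in rationally connected varieties. arXiv:2612.51002.

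\item[{[CJS]}] Cohen R.L., Jones J.D.S., Segal G.B.: Stability for holomorphic spheres and Morse theory. arXiv:math/9904185.

\item[{[G]}] Gromov M.: Pseudo holomorphic curves in symplectic manifolds. Invent. Math. 82, 307--347 (1985).

\item[{[G2]}] Gromov M.: K\"ahler hyperbolicity and $L_2$-Hodge theory. J. Differential Geom. 33, 263--292 (1991).

\item[{[LP]}] Lee J., Parker T.H.: A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces. J. Differential Geom. 77, 483--513 (2007).

\item[{[Mi1]}] Miller J.: Homological stability properties of spaces of rational $J$-holomorphic curves in $\mathbb P^2$. arXiv:1110.1665.

\item[{[Mi2]}] Miller J.: The topology of the space of $J$-holomorphic maps to $\mathbb CP^2$. arXiv:1210.7377.

\item[{[MS]}] McDuff D., Salamon D.: $J$-holomorphic curves and symplectic topology, second edition. Colloquium Publications 52, Amer. Math. Soc., 2012.

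\item[{[OZ]}] Oh Y.-G., Zhu K.: Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$. arXiv:0805.3581.

\item[{[Sa]}] Savelyev Y.: A remark on deformation of Gromov non-squeezing. arXiv:2302.13985.

\item[{[Se]}] Segal G.B.: The topology of spaces of rational functions. Acta Math. 143, 39--72 (1979).
\end{description}

\end{document}
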